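\documentclass[aps,twocolumn,prd,amsmath,amssymb]{revtex4-1}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Strangeness Neutrality and Two-Sided Bounds on QCD Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matter produced in heavy-ion collisions has zero net strangeness. At large baryon chemical potential its equation of state is known only through models, truncations, extrapolations or simulations with complex weights. The QCD inequality bounds its pressure from above by the phase-quenched pressure. We derive a reverse inequality whose input is also free of the sign problem. It holds at every temperature, chemical potential and volume, whether or not there are phase transitions. The two bounds differ by at most $\epsilon\ln(1/\epsilon)/[4\ln\coth(\mu_B/4T)]+O(\epsilon)$ in units of $T^4$, where $\epsilon$ is an integrated disconnected quark number susceptibility. The leading term, including its constant, is optimal for the information used. We obtain bounds on the baryon density, on the neutral strangeness chemical potential and on the effect of neutrality itself, as well as a sharp lower bound that needs only imaginary chemical potentials.
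\end{abstract}

\maketitle

\section{Introduction}

Beam energy scans probe strongly interacting matter over a wide range of temperatures $T$ and baryon chemical potentials $\mu_B$. The colliding nuclei contain no net strangeness, and the strong interaction cannot create any. The relevant equation of state is therefore the one at $n_S=0$, where the strangeness chemical potential takes a value $\mu_{S0}(T,\mu_B)$.

Following a mean-field study \cite{Fukushima}, Fu, Pawlowski and Rennecke computed $\mu_{S0}$ and the neutral equation of state in a Polyakov-quark-meson model with the functional renormalization group \cite{FPR}. They found that neutrality changes thermodynamic quantities by up to about 30\%. Their analysis stops at $\mu_B=675$~MeV, because the model becomes thermodynamically inconsistent soon afterwards. The neutral phase diagram has since been computed in functional QCD \cite{fQCD}. On the lattice, resummed expansions reach $\mu_B/T=3.5$ \cite{WB}, canonical simulations at physical quark masses have appeared \cite{Adam}, and complex Langevin simulations above the crossover reach $\mu_B/T=10$ \cite{CL}. These approaches are limited, respectively, by truncations, by extrapolation, by the sign problem in large volumes, and by the conditions for correct convergence.

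Inequalities do not share these limitations. Cohen showed that the pressure at finite isospin density bounds the pressure at finite baryon density from above \cite{Cohen}. This bound has been generalized and applied \cite{MG,FR,Abbott}. At weak coupling it is close to the true pressure, and the difference has been computed perturbatively \cite{MG,Gorda}. The known lower bounds are of a different type. Convexity gives $p(T,\mu_B)\ge p(T,0)$ \cite{Lee}. Stability and causality propagate the pressure away from reference points where it is assumed to be known \cite{KK,Mroczek}, but a reference point at zero density yields a bound that does not grow with $\mu_B$. Lorentz boosts give two-sided bounds from imaginary chemical potentials, but only at $T=0$ \cite{Cohen25}. To our knowledge, no lower bound has been available that approaches the phase-quenched pressure when the sign problem becomes mild.

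In this work we derive such a bound and use it to enclose the quantities studied in \cite{FPR} in QCD itself, with no restriction on $\mu_B$. We use two facts: $\ln|Z|$ is subharmonic in the chemical potential, and it can only decrease when the chemical potential acquires an imaginary part. The tools are those of classical potential theory \cite{Ransford}. The same two facts underlie the work of Bergweiler and Eremenko on polynomials with positive coefficients \cite{BE}, and that of Michelen and Sahasrabudhe on limit theorems from zero-free regions \cite{MS}. In contrast to the latter, and to analytic continuation, we assume nothing about the location of the zeros.

Sec.~\ref{sec:setup} introduces the ensembles and our assumptions. The lower bounds are derived in Sec.~\ref{sec:bounds}. Their consequences for neutral matter follow in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} contains a summary. The appendices give the details of a barrier function and the proofs of optimality.

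\section{$N_f=2+1$ QCD at complex chemical potentials}\label{sec:setup}

\subsection{Chemical potentials}

We consider lattice QCD with degenerate light quarks in a finite volume $V$, at vanishing isospin chemical potential. Let $\cV=VT^3$ and
\begin{align}
z=x+iy=\frac{\mu_B}{T}\,,\qquad w=\frac{\mu_s}{T}=\frac z3-\frac{\mu_S}{T}\,.
\end{align}
The partition function has the two representations
\begin{align}\label{eq:Z}
Z(z,w)&=\sum_{N,M}Z_{N,M}\,e^{Nz/3+Mw}\nonumber\\
&=\int dA\,e^{-S_G}\,D_l(z/3)^2\,D_s(w)\,.
\end{align}
Here $N$ and $M$ are the net numbers of light and strange quarks. The sum is finite, with $|M|\le M_{\max}\propto V$. The quark determinants $D_f(\mu)$ are Laurent polynomials in $e^{\mu}$. We assume the following standard properties.

(i) The canonical partition functions are traces of a positive operator, and charge conjugation is a symmetry: $Z_{N,M}=Z_{-N,-M}\ge0$.

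(ii) The gauge action is real and $\overline{D_f(\mu)}=D_f(-\bar\mu)$.

(iii) $D_s(i\theta)\ge0$ for real $\theta$.

Property (i) expresses the existence of a positive transfer matrix \cite{Luscher}. Properties (ii) and (iii) are the usual basis of QCD inequalities and of simulations at imaginary chemical potential.

\subsection{Strangeness neutrality}

By (i), $\ln Z$ is jointly convex in real $x$ and $w$. The condition $n_S=0$ thus selects the minimum over $w$. The density-dependent part of the neutral pressure is
\begin{align}
P_n(x)&=\frac{p(T,\mu_B,\mu_{S0})-p(T,0,0)}{T^4}\nonumber\\
&=\frac1\cV\ln\frac{\min_w Z(x,w)}{Z(0,0)}\,.
\end{align}
It is convex, and $P_n'=n_B/T^3$.

Since the minimization does not preserve holomorphy, we work with the entire functions
\begin{align}
F_c(z)&=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,Z(z,i\theta)\,,\nonumber\\
F_\lambda(z)&=Z(z,\lambda z/3)\,,\qquad\lambda\in\mathbb R\,.
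\end{align}
The first describes the ensemble with exactly zero strangeness. The second describes the line $\mu_S=(1-\lambda)\mu_B/3$, so that $\lambda=1$ corresponds to $\mu_S=0$. For either function we define
\begin{align}\label{eq:phi}
\phi(z)=\frac1\cV\ln\left|\frac{F(z)}{F(0)}\right|\,,\qquad P(x)=\phi(x)\,,
\end{align}
and we attach the label $c$ or $\lambda$ when it is needed.

\subsection{Phase quenching}

Taking the modulus under the integral gives $|F|\le\cZ$, with
\begin{align}
\cZ_c(z)&=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\int dA\,e^{-S_G}\,|D_l(z/3)|^2D_s(i\theta)\,,\nonumber\\
\cZ_\lambda(z)&=\int dA\,e^{-S_G}\,|D_l(z/3)|^2\,|D_s(\lambda z/3)|\,.
\end{align}
These ensembles have positive weights for all complex $z$. By (ii), the light quarks in them have chemical potentials $(\pm x+iy)T/3$. This is QCD at real isospin and imaginary baryon chemical potential \cite{Sakai}. We set
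\begin{align}\label{eq:U}
U(z)=\frac1\cV\ln\frac{\cZ(z)}{\cZ(0)}\,.
\end{align}
Since $\cZ=F$ on the imaginary axis, we have $\phi\le U$ everywhere and $\phi(iy)=U(iy)$. On the real axis, $P\le U$ is the known upper bound \cite{Cohen,MG}. The function $U$ is even in $x$ and in $y$ and grows at most linearly with $|x|$. It is subharmonic, because sums of functions with subharmonic logarithm again have a subharmonic logarithm.

Bounds on $P_c$ carry over to $P_n$ without assuming the equivalence of ensembles. With $\delta_V=\cV^{-1}\ln(2M_{\max}+1)$,
\begin{align}\label{eq:chain}
P_c(x)-\delta_V\le P_n(x)\le P_{\lambda=0}(x)\le U_c(x)+\delta_V\,.
\end{align}
To see this, note that a non-negative trigonometric polynomial of degree $M_{\max}$ is at most $2M_{\max}+1$ times its mean, since no Fourier coefficient exceeds the mean in modulus. Applying this to $Z(0,i\theta)$ and to the $\theta$-integrand of $\cZ_c(x)$ gives
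\begin{align}
F_c(0)\le Z(0,0)&\le e^{\cV\delta_V}F_c(0)\,,\nonumber\\
Z(x,0)&\le e^{\cV\delta_V}\cZ_c(x)\,.
\end{align}
In addition, (i) gives $Z(x,w)\ge F_c(x)$ for all real $w$. Together these imply (\ref{eq:chain}). The term $\delta_V$ vanishes as $V\to\infty$.

\section{Lower bounds}\label{sec:bounds}

\subsection{Subharmonicity and positivity}

The functions (\ref{eq:phi}) are subharmonic in the whole plane, since zeros of $F$ contribute positive point masses to the Laplacian. By (i) they also satisfy
\begin{align}\label{eq:ridge}
\phi(z)=\phi(-z)=\phi(\bar z)\,,\qquad \phi(0)=0\,,\nonumber\\
\phi(x+iy)\le P(x)\,.
\end{align}
We denote by $\cK$ the class of subharmonic functions that obey (\ref{eq:ridge}) and for which $P$ is polynomially bounded. In this class $P$ is convex by the three-lines theorem. Hence it is non-negative and non-decreasing for $x\ge0$. This section uses nothing about $\phi$ except $\phi\in\cK$ and $\phi\le U$.

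We need one consequence of the Phragm\'en--Lindel\"of principle \cite{Ransford}. If a subharmonic function in a strip is bounded above by a polynomial, it lies below the Poisson integral of any continuous, polynomially bounded majorant of its boundary values. In this way upper bounds on the boundary, together with the known value $\phi(0)=0$, lead to lower bounds on $P$.

\subsection{The imaginary axis}

Let $g$ be bounded and continuous with $\phi(iy)\le g(y)\le0$. We may take $g(y)=U(iy)$. Fix $x>0$ and consider the strip $0<\mathrm{Re}\,z<x$. On its right edge we have $\phi\le P(x)$. For $0<\xi<x$ it follows that
\begin{align}\label{eq:pois1}
0\le P(\xi)\le\frac\xi x\,P(x)+\int_{-\infty}^\infty\! dy\;k_\xi(y)\,g(y)\,,
\end{align}
with the Poisson kernel
\begin{align}
k_\xi(y)=\frac1{2x}\,\frac{\sin(\pi\xi/x)}{\cosh(\pi y/x)-\cos(\pi\xi/x)}\,.
\end{align}
We divide (\ref{eq:pois1}) by $\xi$ and let $\xi\to0$. Since $-g\ge0$, Fatou's lemma gives
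\begin{align}\label{eq:B1}
P(x)\ge\frac{\pi}{4x}\int_{-\infty}^\infty\! dy\,\frac{-g(y)}{\sinh^2(\pi y/2x)}\,.
\end{align}
Alternatively, we subtract (\ref{eq:pois1}) from $P(x)$, divide by $x-\xi$ and let $\xi\to x$. For the left derivative this gives
\begin{align}\label{eq:B2}
P'(x)\ge\frac{P(x)}{x}+\frac{\pi}{4x^2}\int_{-\infty}^\infty\! dy\,\frac{-g(y)}{\cosh^2(\pi y/2x)}\,.
\end{align}
If $g(y)=\sum_{k\ge1}b_k(\cos ky-1)$ with $\sum_k k|b_k|<\infty$, the integrals are elementary, and
\begin{align}\label{eq:fourier}
P(x)&\ge\sum_k b_k\,(kx\coth kx-1)\,,\nonumber\\
P'(x)&\ge\sum_k b_k\,k\tanh(kx/2)\,.
\end{align}
For $b_k\ge0$ both bounds are attained in $\cK$, see App.~\ref{app:opt}.

For $g=-\chi y^2/2$, the integrals give $2/3$ of the analytically continued pressure and $1/2$ of the continued density. Unlike analytic continuation, the bounds remain true beyond any phase transition. They can also be evaluated with incomplete data, such as the neutral imaginary-$\mu_B$ ensembles of \cite{WB}, because $g$ may be set to zero where nothing has been measured.

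\subsection{The Roberge--Weiss lines}

A bound that closes the gap to $U$ requires data at $x\neq0$. We use the strip $|y|<\pi$, whose edges are the Roberge--Weiss lines \cite{RW}. The Poisson integral of $U$ in this strip is
\begin{align}\label{eq:H}
H(x+iy)=\int_{-\infty}^\infty\!\frac{dt}{\pi}\,\frac{\cos\frac y2\,\cosh\frac{x-t}2}{\cosh(x-t)+\cos y}\;U(t+i\pi)\,.
\end{align}
It satisfies $\phi\le U\le H$. We call its value at the origin the defect,
\begin{align}\label{eq:eps}
\epsilon=H(0)=\int_{-\infty}^\infty\!\frac{dt}{2\pi}\,\frac{U(t+i\pi)}{\cosh(t/2)}\;\ge0\,.
\end{align}

The function $v=H-\phi$ is superharmonic and non-negative in the strip, and $v(0)=\epsilon$. If $\epsilon$ is small, $v$ can be large only on sets of small capacity. This does not by itself exclude a large value at one point. However, by (\ref{eq:ridge}) a low pressure at $x$ makes $v$ large on a whole segment.

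To quantify this, fix $x>0$ and $0<h<\pi$, and let $E=\{x+iy:|y|\le h\}$. By (\ref{eq:ridge}) and the evenness of $v$,
\begin{align}
v\ge t\equiv\min_E H-P(x)\qquad\text{on } E\cup(-E)\,.
\end{align}
In App.~\ref{app:barrier} we construct a continuous function $B$ that is harmonic in the strip outside $E\cup(-E)$ and vanishes on the edges and at infinity. It obeys $B\le\Lambda$ on $E\cup(-E)$ and $B(0)=2\Gamma_0>0$, where
\begin{align}\label{eq:const}
\Lambda&=\ln\frac2k+\ln\coth\frac x2\,,& k&=\tan\frac h4\,,\nonumber\\
\Gamma_0&=\ln\frac{1+\sqrt{1+k^2\rho^2}}{\rho+\sqrt{\rho^2+k^2}}\,,&\rho&=\tanh\frac x4\,.
\end{align}
Suppose that $t>0$. Then $v-tB/\Lambda$ is superharmonic in the strip with the two segments removed. Its lower limit is non-negative at every boundary point and at infinity. By the minimum principle it is non-negative at $z=0$, that is, $t\le\epsilon\Lambda/(2\Gamma_0)$. For $t\le0$ this inequality is trivial.

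We arrive at our main result. For every $x>0$,
\begin{align}\label{eq:main}
\boxed{\;L(x)\le P(x)\le U(x)\;}
\end{align}
where, for any $0<h<\pi$,
\begin{align}\label{eq:L}
L(x)=\min_{|y|\le h}H(x+iy)-\epsilon\,K\,,\qquad K=\frac{\Lambda}{2\Gamma_0}\,.
\end{align}
Both sides of (\ref{eq:main}) are computed from positive weights. The lower bound needs $U$ only on one line, with an exponentially decaying weight. Any upper estimate of $U$ on that line may be used in its place, and narrower strips are covered by rescaling $z$.

To estimate the width, let $\kappa\ge0$ be an upper bound for $\partial_x^2H$ on $E$. Since $H$ is harmonic and even in $y$, we have $\min_EH\ge H(x)-\kappa h^2/2$, and so
\begin{align}\label{eq:W}
U(x)-L(x)\le W\equiv H(x)-L(x)\le\frac{\kappa h^2}2+\epsilon K\,.
\end{align}
For $h=\sqrt\epsilon$ we have $\Lambda=\frac12\ln(1/\epsilon)+O(1)$ and $\Gamma_0=\gamma+O(\epsilon)$, with $\gamma=\ln\coth(x/4)$. At fixed $x$ and bounded $\kappa$ this gives
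\begin{align}\label{eq:asym}
W\le\frac{\epsilon\,\ln(1/\epsilon)}{4\ln\coth(\mu_B/4T)}+O(\epsilon)\,.
\end{align}

The leading term cannot be improved. In App.~\ref{app:opt} we exhibit two members of $\cK$ that are compatible with the same function $U$ in the whole plane, and whose pressures at $x$ differ by this amount.

The constants in (\ref{eq:L}) depend on neither the volume nor the lattice spacing. The bounds therefore pass to any thermodynamic and continuum limit in which $U$ converges locally uniformly with a uniform polynomial bound.

\section{Results}\label{sec:res}

\subsection{The size of the defect}\label{sec:defect}

The defect has a direct physical meaning. Let $\cN=\partial_\mu\ln D_l(\mu)|_{\mu=z/3}$ be the light quark number on a given gauge field. Applying the Laplacian $4\partial_z\partial_{\bar z}$ to (\ref{eq:U}) yields
\begin{align}\label{eq:sigma}
\sigma(z)\equiv\Delta U_c=\frac4{9\cV}\Big(\big\langle|\cN|^2\big\rangle-\big|\langle\cN\rangle\big|^2\Big)\,,
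\end{align}
where the averages are taken in the ensemble $\cZ_c(z)$. This is a disconnected susceptibility. With the Green function $G$ of the strip, given in App.~\ref{app:barrier}, the Riesz representation of $H_c-U_c$ reads
\begin{align}\label{eq:epssigma}
\epsilon_c=\int_{|\mathrm{Im}\,\zeta|<\pi}\!\frac{d^2\zeta}{2\pi}\,G(0,\zeta)\,\sigma(\zeta)\le\frac{\pi^2}2\sup\sigma\,.
\end{align}
The last step uses the fact that $(\pi^2-y^2)/2$ is the Green potential of a unit source. Thus $\epsilon_c$ is the integral of a positive observable and can be measured without cancellations between different ensembles.

Up to finite-volume corrections, the value at the origin is $\sigma(0)=\frac49[-\chi_{11}^{ud}+(\chi_{11}^{us})^2/\chi_2^s]$. Off-diagonal susceptibilities start at order $\alpha_s^3\ln\alpha_s$ \cite{BIR}, and in the hot plasma they are measured to be at the percent level or below \cite{chiud}. We therefore expect $\epsilon_c$ to be small well above the crossover. This expectation is not proved here, and the validity of the bounds does not depend on it.

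\subsection{Strangeness neutrality and QCD thermodynamics}

Combining (\ref{eq:chain}) and (\ref{eq:main}), the neutral pressure obeys
\begin{align}\label{eq:Pn}
L_c(x)-\delta_V\le P_n(x)\le U_c(x)+\delta_V\,.
\end{align}
Here $L_c$ may be replaced by the right-hand side of (\ref{eq:B1}) whenever that is larger. Using (\ref{eq:main}) also for $\lambda=1$, the effect of neutrality on the pressure is enclosed by
\begin{align}\label{eq:effect}
L_1-U_c-\delta_V\le\frac{p|_{\mu_S=0}-p|_{n_S=0}}{T^4}\le U_1-L_c+\delta_V\,.
\end{align}
This is a model-independent counterpart of the comparison made in \cite{FPR}.

The baryon density is bounded through convexity. Let $\widetilde W=W_c+2\delta_V$. Since $P_n\le H_c+\delta_V$ on the whole real axis, we have for $d>0$
\begin{align}
P_n'(x)&\le\frac{P_n(x+d)-P_n(x)}d\nonumber\\
&\le H_c'(x)+\frac{\kappa'd}2+\frac{\widetilde W}d\,,
\end{align}
where $\kappa'>0$ bounds $H_c''$ on $[x-d,x+d]$. The backward difference gives the corresponding lower bound. For $d=(2\widetilde W/\kappa')^{1/2}$ we obtain
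\begin{align}\label{eq:nB}
\left|\frac{n_B}{T^3}-H_c'(x)\right|\le\sqrt{2\kappa'\widetilde W}\,.
\end{align}

For a fixed Hamiltonian, $\min_w\ln Z$ is also convex in $1/T$ at fixed $x$. Once the zero-density pressure is added, difference quotients of (\ref{eq:Pn}) in $1/T$ therefore enclose the energy density. This in turn encloses the trace anomaly, the entropy density and the ratio $s/n_B$ that defines the isentropes. The speed of sound involves second derivatives and is not bounded by this argument.

\subsection{$\mu_S$ at strangeness neutrality}

Suppose that $L_\lambda(x)>U_c(x)+\delta_V$ for some $\lambda$. By (\ref{eq:chain}) and (\ref{eq:main}), $Z(x,\lambda x/3)>Z(x,0)$. Since $\ln Z$ is convex in $w$, its minimum lies on the same side of $\lambda x/3$ as $w=0$. Hence
\begin{align}\label{eq:muS}
\mu_{S0}&>(1-\lambda)\,\mu_B/3\qquad\text{if }\lambda>0\,,\nonumber\\
\mu_{S0}&<(1-\lambda)\,\mu_B/3\qquad\text{if }\lambda<0\,.
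\end{align}
Two such tests, one for each sign of $\lambda$, enclose $\mu_{S0}$ without any simulation at real $\mu_B$.

\subsection{Phase structure and the sign problem}

Eq.~(\ref{eq:nB}) is uniform in the volume, so it holds for both one-sided derivatives of the limiting pressure. Any discontinuity of the baryon density at $x$ therefore satisfies
\begin{align}\label{eq:jump}
\Delta n_B/T^3\le2\sqrt{2\kappa'W_c}\,.
\end{align}
The same argument applies at $\mu_S=0$, with $W_1$ in place of $W_c$. A strong first-order transition at real $\mu_B$ thus requires a sizable defect in the phase-quenched theory.

Eq.~(\ref{eq:main}) also limits the severity of the sign problem. The average phase factor obeys
\begin{align}
\frac{F(x)}{\cZ(x)}=e^{-\cV(U-P)}\ge e^{-\cV W}\,.
\end{align}

\subsection{Comparison to earlier bounds}

To show the size of the constants, we evaluate (\ref{eq:L}) in closed form for a model input. This is an illustration and not a lattice result. For $|y|\le\pi$ we take free massless quarks together with a constant disconnected susceptibility,
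\begin{align}\label{eq:model}
U_c=\mathrm{Re}\,f(z)+\frac\sigma2x^2\,,\qquad f(z)=\frac{z^2}9+\frac{z^4}{162\pi^2}\,.
\end{align}
Then $H_c=U_c+\sigma(\pi^2-y^2)/2$ and $\epsilon_c=\sigma\pi^2/2$, and (\ref{eq:W}) holds with $\kappa=f''(x)+\sigma$. We choose $\epsilon_c=0.01$, which corresponds to $|\chi_{11}^{ud}|\approx4.6\times10^{-3}$. The resulting intervals are listed in Tab.~\ref{tab}. Their relative width stays below 6\% at all three values of $\mu_B/T$.

\begin{table}[t]
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$\mu_B/T$ & $h$ & $K$ & $L_c$ & $U_c$ & Eq.~(\ref{eq:causal})\\
\hline
3.5 & 0.2 & 5.35 & 1.41 & 1.47 & input\\
6 & 0.3 & 16.6 & 4.66 & 4.85 & 3.96\\
9 & 0.5 & 63.3 & 12.45 & 13.19 & 7.83\\
\hline\hline
\end{tabular}
\caption{Bounds on $P_n$ for the input (\ref{eq:model}) with $\epsilon_c=0.01$ and $V\to\infty$. The values of $L_c$ and $U_c$ are rounded outwards. The last column is the lower bound from stability and causality.}
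\label{tab}
\end{table}

For comparison, consider the bound from stability and causality \cite{Mroczek}. In terms of the pressure, entropy density, baryon density and enthalpy density at a reference point $b$, it reads $p\ge p_b+[(s_bT+n_b\mu_B)^2-w_b^2]/(2w_b)$. We grant it the exact neutral free-gas pressure $\Pi=p/T^4=19\pi^2/36+f$ on the line $x_b=3.5$. Optimizing over the reference temperature gives
\begin{align}\label{eq:causal}
P_n(x)\ge\Pi(x_b)\left[1+\frac{(x-x_b)\,\Pi'(x_b)}{4\,\Pi(x_b)}\right]^4-\Pi(0)\,.
\end{align}
At $\mu_B/T=9$ this lies 41\% below the upper bound, whereas $L_c$ lies less than 6\% below it and needs no data at real $\mu_B$.

For three degenerate flavors at $\mu_S=0$, the determinant enters with the power $3$ instead of $2$. The analogue of (\ref{eq:model}) is then $U_1=\frac32\mathrm{Re}f+\frac98\sigma x^2$. At $x=6$ and $h=0.3$ this gives $6.91\le P_1\le7.30$. For this input, neutrality lowers the density-dependent part of the pressure by at least 29\% and at most 37\%.

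\section{Summary}\label{sec:sum}

We have derived a reverse QCD inequality, Eqs.~(\ref{eq:main}) and (\ref{eq:L}). Together with the known upper bound, it encloses the pressure of strangeness-neutral matter at any $\mu_B$ in terms of ensembles with positive weights. The width is controlled by one measurable number $\epsilon$ and vanishes as $\epsilon\ln(1/\epsilon)$, with the optimal coefficient. Bounds on the baryon density, on $\mu_{S0}$, on the effect of neutrality and on density discontinuities follow. A second pair of bounds, (\ref{eq:B1}) and (\ref{eq:B2}), needs only imaginary chemical potentials. Functional, extrapolated and complex Langevin results can all be tested against these inequalities.

The bounds hold everywhere, but they are not narrow everywhere. Since $\gamma\approx2e^{-\mu_B/2T}$ at large $\mu_B/T$, the width at fixed $\epsilon$ grows exponentially. Near and below the crossover, pions and their condensate \cite{SS} make the phase-quenched pressure a poor approximation, so the present input will not locate a critical endpoint. We have not evaluated the bounds on lattice data. The next step is a measurement of the susceptibility (\ref{eq:sigma}) in the strip, which would determine the temperatures at which the enclosure becomes quantitative.

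\appendix

\section{Details on the barrier function}\label{app:barrier}

The map $\tau=\tanh[(z-x)/4]$ sends the strip $|\mathrm{Im}\,z|<\pi$ onto the unit disc. It sends $E$ to $[-ik,ik]$ and the origin to $-\rho$. The Green function of the strip is
\begin{align}
G(z,\zeta)=\ln\left|\frac{\cosh[(z-\bar\zeta)/4]}{\sinh[(z-\zeta)/4]}\right|\,.
\end{align}
Let $\Gamma$ be the Green potential of the arcsine distribution on $[-ik,ik]$,
\begin{align}
\Gamma(z)&=\int_0^\pi\!\frac{d\alpha}\pi\,\ln\left|\frac{1+ik\tau\cos\alpha}{\tau-ik\cos\alpha}\right|\nonumber\\
&=\ln\left|\frac{1+\sqrt{1+k^2\tau^2}}{\tau+\sqrt{\tau^2+k^2}}\right|\,.
\end{align}
The root in the numerator is the principal one, and the root in the denominator behaves as $\tau$ at infinity. The function $\Gamma$ is continuous, positive in the strip and harmonic outside $E$. It vanishes for $|\tau|=1$, that is, on the edges and at infinity. At the origin it equals $\Gamma_0$.

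On $E$ the denominator has modulus $k$ and the numerator is at most $2$, so $\Gamma\le\ln(2/k)$. For $z\in-E$ and $\zeta\in E$, the real parts differ by $2x$. From $|\cosh(a+ib)|\le\cosh a$ and $|\sinh(a+ib)|\ge|\sinh a|$ we obtain $G(z,\zeta)\le\ln\coth(x/2)$. Since $\Gamma$ is an average of $G(\cdot,\zeta)$ over $\zeta\in E$, it obeys the same bound on $-E$. Hence $B(z)=\Gamma(z)+\Gamma(-z)$ has all the properties stated above (\ref{eq:const}).

\section{Optimality of the bounds}\label{app:opt}

Optimality is meant within the class $\cK$, so a better bound would have to use further properties of QCD. This is the natural class. Bergweiler and Eremenko showed that a probability measure is a limit of zero distributions of polynomials with positive coefficients exactly when it is symmetric about the real axis and its potential obeys $u(\zeta)\le u(|\zeta|)$ \cite{BE}. For $\zeta=e^z$, this is the inequality in (\ref{eq:ridge}). Below we fix $x>0$ and write $z=\xi+iy$.

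\subsection{The imaginary axis}

Let $b_k\ge0$, and let $P_*$ be the first sum in (\ref{eq:fourier}). For $0\le\xi\le x$ define the harmonic function
\begin{align}
\phi_*=\frac\xi xP_*+\sum_kb_k\left[\frac{\sinh k(x-\xi)}{\sinh kx}\cos ky-1+\frac\xi x\right].
\end{align}
It equals $g$ at $\xi=0$ and $P_*$ at $\xi=x$, and on each vertical line it is largest at $y=0$. Its derivatives at the two edges are
\begin{align}
\partial_\xi\phi_*\big|_{0}&=\sum_kb_k\,k\coth(kx)\,(1-\cos ky)\ge0\,,\nonumber\\
\partial_\xi\phi_*\big|_{x}&=\sum_kb_k\,k\,\frac{\cosh kx-\cos ky}{\sinh kx}\,.
\end{align}
We continue $\phi_*$ linearly for $\xi>x$, with slope $\sum_kb_kk\coth(kx/2)$, and extend it evenly to $\xi<0$. All kinks are convex, so $\phi_*\in\cK$. It attains both bounds in (\ref{eq:fourier}).

\subsection{The Roberge--Weiss lines}

Fix $\chi>0$ and let $q=\chi(\xi^2-y^2)/2$ for $|y|\le\pi$. With $\tau$ as in App.~\ref{app:barrier} and $0<\delta<1$, define
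\begin{align}
G_\delta(z)=\frac12\ln\frac{1+\delta^2|\tau|^2}{|\tau|^2+\delta^2}\,.
\end{align}
This function vanishes on the edges of the strip. It is superharmonic inside, because its Laplacian with respect to $\tau$ is
\begin{align}
\frac{2\delta^2}{(1+\delta^2|\tau|^2)^2}-\frac{2\delta^2}{(|\tau|^2+\delta^2)^2}\le0\,.
\end{align}
We set $m=2\chi\delta^2$ and $\epsilon=2mG_\delta(0)$, and define
\begin{align}
\phi_1=q+\epsilon-m\big[G_\delta(z)+G_\delta(-z)\big]\,.
\end{align}
Both $q$ and $\phi_1$ are extended $2\pi$-periodically in $y$. Then $\phi_1$ is even, vanishes at the origin and is subharmonic for $|y|<\pi$.

With $s=(\xi-x)/2$ we have
\begin{align}
|\tau|^2=\frac{\cosh s-\cos(y/2)}{\cosh s+\cos(y/2)}\,.
\end{align}
For $0\le y\le\pi$ this gives $0\le\partial_y|\tau|^2\le y/2$. Since $0\le-\partial G_\delta/\partial|\tau|^2\le1/(2\delta^2)$, it follows that $0\le-\partial_yG_\delta\le y/(4\delta^2)$. The same holds for $G_\delta(-z)$. Therefore
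\begin{align}
\partial_y\phi_1\le-\chi y+\frac{m\,y}{2\delta^2}=0\,.
\end{align}
This proves the inequality in (\ref{eq:ridge}), and it shows that the kinks at $y=\pm\pi$ are convex. Thus $\phi_1\in\cK$. Since $q\in\cK$, we also have $\phi_2=\max(\phi_1,q)\in\cK$.

Now take $U=\phi_2$. On the edges $U=q+\epsilon$, so $H=q+\epsilon$ in the strip, the defect is $\epsilon$, and $\kappa=\chi$. On the imaginary axis $G_\delta(\pm iy)\le G_\delta(0)$, so $\phi_1\ge q$ there. Hence $\phi_1$ and $\phi_2$ both lie below $U$ everywhere, and both equal $U$ on the imaginary axis. They are compatible with the same phase-quenched data.

Finally, $G_\delta(x)=\ln(1/\delta)$, $G_\delta(-x)\ge0$ and $G_\delta(0)=\gamma+O(\delta^2)$. As $\delta\to0$ we therefore find
\begin{align}
\phi_2(x)-\phi_1(x)\ge m\ln\frac1\delta-\epsilon=\frac{\epsilon\ln(1/\epsilon)}{4\gamma}+O(\epsilon)\,.
\end{align}
Every enclosure of $P(x)$ that is computed from $U$ and is valid on $\cK$ must contain both values. Its width in this example is thus at least the right-hand side of (\ref{eq:asym}), up to $O(\epsilon)$.

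\begin{thebibliography}{99}
\bibitem{Fukushima} K.~Fukushima, Phys. Rev. D \textbf{79}, 074015 (2009).
\bibitem{FPR} W.-j.~Fu, J.~M.~Pawlowski and F.~Rennecke, SciPost Phys. Core \textbf{2}, 002 (2020), arXiv:1808.00410.
\bibitem{fQCD} W.-j.~Fu, C.~Huang, J.~M.~Pawlowski, F.~Rennecke, R.~Wen and S.~Yin, arXiv:2603.13455.
\bibitem{WB} S.~Bors\'anyi \emph{et al.}, arXiv:2202.05574.
\bibitem{Adam} A.~Adam \emph{et al.}, arXiv:2604.14117.
\bibitem{CL} M.~Mandl, D.~Sexty and D.~Unterhuber, arXiv:2604.19649; arXiv:2610.38466.
\bibitem{Cohen} T.~D.~Cohen, Phys. Rev. Lett. \textbf{91}, 032002 (2003).
\bibitem{MG} G.~D.~Moore and T.~Gorda, JHEP \textbf{12}, 133 (2023), arXiv:2309.15149.
\bibitem{FR} Y.~Fujimoto and S.~Reddy, Phys. Rev. D \textbf{109}, 014020 (2024).
\bibitem{Abbott} R.~Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{134}, 011903 (2025).
\bibitem{Gorda} T.~Gorda, P.~Navarrete, R.~Paatelainen, L.~Sandbote and K.~Sepp\"anen, arXiv:2511.09627.
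\bibitem{Lee} D.~Lee, arXiv:nucl-th/0407101.
\bibitem{KK} O.~Komoltsev and A.~Kurkela, Phys. Rev. Lett. \textbf{128}, 202701 (2022).
\bibitem{Mroczek} D.~Mroczek, arXiv:2612.33592.
\bibitem{Cohen25} T.~D.~Cohen, arXiv:2510.07124.
\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{BE} W.~Bergweiler and A.~Eremenko, arXiv:1409.4640.
\bibitem{MS} M.~Michelen and J.~Sahasrabudhe, arXiv:1908.09020; arXiv:2102.07699.
\bibitem{Luscher} M.~L\"uscher, Commun. Math. Phys. \textbf{54}, 283 (1977).
\bibitem{Sakai} Y.~Sakai, H.~Kouno and M.~Yahiro, arXiv:0908.3088.
\bibitem{RW} A.~Roberge and N.~Weiss, Nucl. Phys. B \textbf{275}, 734 (1986).
\bibitem{BIR} J.-P.~Blaizot, E.~Iancu and A.~Rebhan, arXiv:hep-ph/0110369.
\bibitem{chiud} A.~Bazavov \emph{et al.}, arXiv:1309.2317; R.~Bellwied \emph{et al.}, arXiv:1507.04627; H.-T.~Ding \emph{et al.}, arXiv:1507.06637.
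\bibitem{SS} D.~T.~Son and M.~A.~Stephanov, Phys. Rev. Lett. \textbf{86}, 592 (2001).
\end{thebibliography}

\end{document}
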